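\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\Pol{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Conj}[thm]{Conjecture}
\newtheorem{Def}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Que}[thm]{Question}

\begin{document}

\title{The quantum query complexity of multivariate interpolation over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Childs, van Dam, Hung, and Shparlinski conjectured that a polynomial of degree $d$ in $n$ variables over $\F_q$ can be recovered from $\lfloor\frac{1}{n+1}\binom{n+d}{d}\rfloor+1$ quantum queries, with probability tending to $1$ as $q\to\infty$. We settle this conjecture in every characteristic. It holds with error $O(1/q)$, except when $d=2$, $n\geq3$ and when $(n,d)=(3,4)$, where the correct numbers of queries are $n+1$ and $10$. For $d\geq 2$ these counts are optimal. We also determine, to within one query, the complexity of interpolation in an arbitrary linear system. The proofs combine the Lang--Weil bound with irreducibility results for the generic fibers of secant maps.
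\end{abstract}

\section{Introduction}

Polynomial interpolation is a basic problem in query complexity: a black box evaluates an unknown $f\in\F_q[x_1,\dots,x_n]$ of degree at most $d$, and we have to find the
\[N=\binom{n+d}{d}\]
coefficients of $f$. A classical algorithm needs $N$ queries; for $n=1$, this fact underlies Shamir's secret sharing scheme. A quantum algorithm may apply the black box $|x,y\rangle\mapsto|x,y+f(x)\rangle$ in superposition. Let $\pi_k(q)$ be the best worst-case success probability of a quantum algorithm making $k$ queries. We fix $n,d\geq1$ and let $q$ grow.

For $n=1$ the answer is known. Kane and Kutin \cite{KK} and Meyer and Pommersheim \cite{MP} showed that $(d+1)/2$ queries are necessary, and Boneh and Zhandry \cite{BZ} that $d$ are sufficient. In 2015, Childs, van Dam, Hung, and Shparlinski \cite{CDHS} showed that the transition takes place at $(d+1)/2$; see also \cite{Zh}. For several variables, they predicted that the saving over classical algorithms is a factor of $n+1$:

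\begin{Conj}[\cite{CDHS}; see also {\cite[Section 1]{CCH}}]
If $k=\lfloor\frac{N}{n+1}\rfloor+1$, then $\pi_k(q)\to1$ as $q\to\infty$.
\label{conj}
\end{Conj}

The best previous bound is due to Chen, Childs, and Hung \cite{CCH}, who proved that $\frac{d}{n+d}N$ queries suffice. This saves a factor of $1+\frac nd$, which tends to $1$ as $d$ grows. They also related the problem to the generic rank of a symmetric tensor, which is
\[
\rho=\begin{cases}
n+1&\text{if $d=2$,}\\
\lceil\frac{N}{n+1}\rceil+1&\text{if $(n,d)=(2,4),(3,4),(4,3),(4,4)$,}\\
\lceil\frac{N}{n+1}\rceil&\text{otherwise.}
\end{cases}
\]
They conjectured that $2\rho$ queries suffice over $\F_q$, and left open whether the multivariate algorithm can be implemented efficiently.

We determine the transition for all $n$ and $d$.

\begin{thm}
The following hold for all prime powers $q$, with implied constants depending only on $n$ and $d$.
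\begin{itemize}
\item[(a)] If $k<\rho$, then $\pi_k(q)=O(1/q)$.
\item[(b)] If $k=\rho$ and $k(n+1)=N$, then
\[(d+1)^{-N}-O(1/q)\leq\pi_k(q)\leq\frac1{k!}+O(1/q).\]
\item[(c)] If $k\geq\rho$ and $k(n+1)>N$, then $\pi_k(q)=1-O(1/q)$. Moreover, success probability $1-O(1/q)$ is attained by an algorithm with $(\log q)^{O(1)}$ gates.
\end{itemize}
\label{main}
\end{thm}

Thus Conjecture \ref{conj} is false if $d=2$, $n\geq3$ or if $(n,d)=(3,4)$, and is true in all other cases. The conjecture of \cite{CCH} is always true. For $d\geq3$, $(n,d)\neq(3,4)$, and large $q$, the bounded-error quantum query complexity of interpolation is exactly $\lfloor\frac N{n+1}\rfloor+1$. The content of the theorem lies in (c); parts (a) and (b), and with them the failures of the conjecture, follow quickly from the Alexander--Hirschowitz theorem.

At the cost of at most one query, we can treat any linear space of functions.

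\begin{thm}
Let $X$ be a geometrically integral variety over $\F_{q_0}$, and let $\varphi_1,\dots,\varphi_N$ be linearly independent regular functions on $X$. Put $\varphi=(\varphi_1,\dots,\varphi_N)$, and let $r$ be the least integer such that the sums $y_1\varphi(x_1)+\dots+y_r\varphi(x_r)$ are dense in $\A^N$ over $\overline{\F_{q_0}}$. For $\F_q/\F_{q_0}$, consider the problem of recovering an $\F_q$-linear combination of the $\varphi_i$ from a black box evaluating it on $X(\F_q)$. For this problem,
\[\pi_{r-1}(q)=O(1/q),\qquad \liminf_{q\to\infty}\pi_r(q)>0,\qquad \pi_{r+1}(q)=1-O(1/q),\]
with implied constants depending only on $X$ and $\varphi$.
\label{general}
\end{thm}

We now describe the method. By \cite{CDHS,CCH}, $\pi_k(q)$ is the density of the image on $\F_q$-points of the map
\[Z_k\colon (y_1,x_1,\dots,y_k,x_k)\longmapsto y_1\varphi(x_1)+\dots+y_k\varphi(x_k),\]
where in Theorem \ref{main} the map $\varphi$ lists the monomials of degree at most $d$. For $n=1$, this image is estimated in \cite{CDHS} by a second moment, that is, by counting points on the fiber product of $Z_k$ with itself. In general this fiber product is too large. Already the tuples whose points $x_i$ lie on a fixed hyperplane contribute a subset of dimension at least $2kn-\binom{n+d-1}{d}$, and this exceeds the expected dimension $2k(n+1)-N$ whenever $2k<\frac{d}{n+d}N$.

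We show instead that the generic fiber of $Z_k$ is geometrically irreducible, and apply the Lang--Weil bound to the fibers. Reducibility would give a non-rational algebraic function $g$ on $\A^N$ which becomes a polynomial on the source of $Z_k$. We prove that the Taylor series of such a $g$ terminates, which is a contradiction. For Theorem \ref{general}, it is enough to vary one coefficient $y_i$. For the exact count in Theorem \ref{main}, we need to control the poles of the derivatives of $g$ along $y_i=0$, and this becomes a question about the polynomials which are singular at $k-1$ given points.

The closest earlier irreducibility result known to us says that the product of two dominant maps to a simply connected group has geometrically irreducible generic fiber. It was proved for word maps by Larsen, Shalev, and Tiep \cite{LST}; for general maps in characteristic $0$, see \cite[Appendix C]{H} and \cite{BG}. In our setting it applies to $Z_{2\rho}$ in characteristic $0$. The idea of studying $k$ summands through the linear system with $k-1$ double points is familiar from work on the uniqueness of Waring decompositions; see \cite{M}. The degenerations that we use to analyze this system are the differential Horace method of Alexander and Hirschowitz \cite{AH,AH2}, in the form given by Chandler \cite{Ch}, and, for cubics, the specialization to subspaces of codimension three due to Brambilla and Ottaviani \cite{BO}.

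\section{A geometric formulation}

\subsection{Queries and image sets}

Let $X$ and $\varphi\colon X\to\A^N$ be as in Theorem \ref{general}. We identify the span of the $\varphi_i$ with the space of linear forms on $\A^N$, so that $\langle f,\varphi(x)\rangle=f(x)$. The map $Z_k\colon(\A^1\times X)^k\to\A^N$ is then given by
\begin{equation}
\langle f,Z_k\rangle=y_1f(x_1)+\dots+y_kf(x_k).
\label{pairing}
\end{equation}
Let $R_k\subset\F_q^N$ be its image on $\F_q$-points; we have $R_k\subset R_{k+1}$. By the {\it polynomial case} we mean that $X=\A^n$ and the $\varphi_i$ are the monomials of degree at most $d$. In that case $Z_k$ is defined over $\Z$.

The next lemma is proved in \cite{CDHS,CCH} in the polynomial case. We recall the argument, which works for any $X$.

\begin{Lem}
We have $\pi_k(q)=|R_k|/q^N$.
\label{probability}
\end{Lem}

\begin{proof}
Fix a nontrivial additive character $\chi$ of $\F_q$. Up to a Fourier transform of the second register, a query multiplies $|x,y\rangle$ by $\chi(yf(x))$. So the final state of a $k$-query algorithm has the form $\sum_{z\in R_k}\chi(\langle f,z\rangle)\xi_z$, with vectors $\xi_z$ independent of $f$. Let $\Pi$ be the projection onto their span and $(E_f)$ the final measurement. The success probability, averaged over $f$, is at most $q^{-N}\sum_f\operatorname{tr}(E_f\Pi)\leq|R_k|/q^N$.

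Conversely, choose a preimage of each $z\in R_k$. Start from the uniform superposition over $R_k$, compute the preimage, make the $k$ queries, and uncompute the preimage. This gives $|R_k|^{-1/2}\sum_{z\in R_k}\chi(\langle f,z\rangle)|z\rangle$, and a measurement in the Fourier basis returns $f$ with probability $|R_k|/q^N$.
\end{proof}

From now on, $K$ is an algebraically closed field, and $v=(v_1,\dots,v_N)$ are linear coordinates on $\A^N$.

\begin{Def}
The map $Z_k$ is primitive if it is dominant and its generic fiber is geometrically irreducible.
\end{Def}

This property is unaffected by extension of the ground field. Over $K$, a dominant $Z_k$ is primitive if and only if every rational function on its source which is separable algebraic over $K(v)$ belongs to $K(v)$; see \cite[4.5.9]{EGA}. After clearing denominators, it is enough to test functions which are also integral over $K[v]$.

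\begin{Lem}
If $Z_k$ is primitive, then its fibers over all but $O(q^{N-1})$ points of $\F_q^N$ are geometrically irreducible, and $\pi_k(q)=1-O(1/q)$. In the polynomial case, if $Z_k$ is primitive in every characteristic, including $0$, then the implied constants depend only on $n,d,k$.
\label{counting}
\end{Lem}

\begin{proof}
The locus in $\A^N$ over which the fiber is empty or geometrically reducible is constructible \cite[9.7.7]{EGA}. It misses the generic point, so it lies in a hypersurface, which has $O(q^{N-1})$ points over $\F_q$. The other fibers have bounded complexity, so for large $q$ each of them has an $\F_q$-point, by the Lang--Weil bound \cite{LW}.

In the polynomial case, we first apply this argument over $\Z$. It gives a nonzero polynomial in $\Z[v]$ which defines a suitable hypersurface in all but finitely many characteristics. We then treat the remaining characteristics one at a time.
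\end{proof}

\subsection{Double points}

Let $\Pol_d$ be the space of polynomials of degree at most $d$ on $\A^n_K$. We call $f$ {\it singular} at $a$ if $f(a)=0$ and $df(a)=0$. When convenient, we homogenize and regard $\Pol_d$ as the space of forms of degree $d$ in $n+1$ variables.

Consider the polynomial case, and a point of the source of $Z_k$ with all $y_i\neq0$. Differentiating (\ref{pairing}), we find that at this point
\begin{equation}
N-\operatorname{rank}dZ_k=\dim\{f\in\Pol_d\ |\ f\text{ is singular at }x_1,\dots,x_k\}.
\label{terracini}
\end{equation}
For general points, the right side is given by the following result, which is stated in \cite{AH} over any infinite field.

\begin{thm}[Alexander--Hirschowitz]
Let $d\geq3$. The polynomials in $\Pol_d$ which are singular at $k$ general points form a space of dimension $\max(0,N-k(n+1))$, unless $(n,d,k)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$. In these four cases the space is nonzero.
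\label{AH}
\end{thm}

We call these four pairs $(n,d)$ {\it exceptional}. For $d=2$, a quadratic form which is singular at a coordinate point does not involve the corresponding variable. So the quadrics singular at $n$ general points form a space of dimension $1$, and no nonzero quadric is singular at $n+1$ general points. It follows that $Z_k$ is generically smooth for $k\geq\rho$, and that $Z_{\rho-1}$ is not dominant in characteristic $0$.

\section{Our approach}

\subsection{The main idea}

Let $g$ be separable over $K(v)$ and integral over $K[v]$, with monic minimal polynomial $\Phi(v,T)\in K[v,T]$. Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be new variables. By Hensel's lemma, over any field containing $K(v,g)$ there is a unique power series in $\lambda$ with constant term $g$ which is a root of $\Phi(v+\lambda,T)$. This is the Taylor series
\[\Theta(g)=\sum_\alpha D^{(\alpha)}(g)\,\lambda^\alpha\in K(v,g)[[\lambda]].\]
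The $D^{(\alpha)}$ are the Hasse derivatives. They are $K$-linear operators on the separable closure of $K(v)$, and $D^{(\alpha)}=D_1^{(\alpha_1)}\cdots D_N^{(\alpha_N)}$, where the factors commute.

\begin{Lem}
If $D^{(\alpha)}g=0$ for all but finitely many $\alpha$, then $g\in K[v]$.
\label{taylor}
\end{Lem}

\begin{proof}
Since $\Phi$ is irreducible over the algebraically closed field $K$, it stays irreducible over any extension of $K$. Hence $\Phi(v+\lambda,T)$ is irreducible in $K(v,g)[\lambda,T]$. By assumption, $T-\Theta(g)$ is a factor of it in this ring. So $\deg_T\Phi=1$.
\end{proof}

The first application needs no separability assumption on $Z_k$.

\begin{Prop}
Let $X$ be an integral variety over $K$, and let $\varphi\colon X\to\A^N$ have linearly independent coordinates. If the closure $S$ of the image of $Z_{k-1}$ has codimension at most $1$, then $Z_k$ is primitive.
\label{hypersurface}
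\end{Prop}

\begin{proof}
Put $Y=(\A^1\times X)^{k-1}$. For $x\in X(K)$, let
\[\psi_x\colon Y\times\A^1\longrightarrow\A^N,\qquad(\omega,y)\longmapsto Z_{k-1}(\omega)+y\varphi(x).\]
If $S$ is a hypersurface, the vectors $w$ with $S+Kw\subset S$ form a proper linear subspace, which does not contain $\varphi(x)$ for general $x$. For such $x$, the irreducible set $S+K\varphi(x)$ is strictly larger than $S$, hence dense. So in either case $\psi_x$ is dominant for general $x$, and $Z_k$ is dominant.

Let $g\in K(Y\times X)(y)$ be separable over $K(v)$ and integral over $K[v]$, with minimal polynomial $\Phi$. The $v_i$ lie in the integrally closed ring $K(Y\times X)[y]$, so $g$ is a polynomial in $y$, say of degree at most $j$. For general $x$ we can specialize its coefficients, obtaining $g_x\in K(Y)[y]$ with $\Phi(\psi_x,g_x)=0$. Choose $N$ general points of $X$ whose images under $\varphi$ form a basis $e_1,\dots,e_N$, and take the $v_i$ to be the dual coordinates.

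Let $x$ be the chosen point with $\varphi(x)=e_l$. As $\psi_x$ is dominant and $\Phi$ is irreducible, there is a field embedding
\[K(v,g)\hookrightarrow K(Y)(y),\qquad v\mapsto\psi_x,\quad g\mapsto g_x.\]
Substituting $y+\lambda_l$ for $y$ gives $\Phi(\psi_x+\lambda_le_l,\,g_x(y+\lambda_l))=0$. By the uniqueness in Hensel's lemma, the embedding takes $\sum_iD_l^{(i)}(g)\lambda_l^i$ to $g_x(y+\lambda_l)$. Therefore $D_l^{(i)}g=0$ for $i>j$. This holds for each $l$, so $D^{(\alpha)}g=0$ as soon as some $\alpha_l$ exceeds $j$. By Lemma \ref{taylor}, $g\in K[v]$.
\end{proof}

\subsection{Closedness of certain linear systems}

In Theorem \ref{main}(c), the codimension of $S$ can be as large as $n$. We will replace the hypothesis on $S$ by the following condition.

\begin{Def}
Elements $\ell_1,\dots,\ell_c$ of a polynomial ring $B$ over $K$ form a closed family if they are algebraically independent and every element of $B$ which is algebraic over $K(\ell)$ belongs to $K[\ell]$. A subspace $L\subset K[x]=K[x_1,\dots,x_n]$ with basis $F_1,\dots,F_c$ is closed if $yF_1,\dots,yF_c$ form a closed family in $K[y,x]$.
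\end{Def}

Linearly independent linear forms are a closed family. Next, if $\ell$ is a closed family in $B$ and $w$ is a set of new variables, then $(w,\ell)$ is a closed family in $B[w]$. Indeed, let $g\in B[w]$ be algebraic over $K(w,\ell)$. Its specializations at general values of $w$ are algebraic over $K(\ell)$, so they lie in $K[\ell]$, and the coefficients of $g$ are linear combinations of these specializations.

The elements of $K[y,x]$ algebraic over $K(yF)$ form a subspace which is stable under rescaling $y$. So, to prove that $L$ is closed, it suffices to test elements of the form $y^jG(x)$.

\begin{Lem}
Let $C$ be $K$ or a polynomial ring over $K$, and let $w$ be a finite set of variables. Let $f_1,\dots,f_c\in C[[w]]$ be series with zero constant terms, whose linear parts $\ell_1,\dots,\ell_c$ form a closed family in $C[w]$. Then the map $K[[\tau_1,\dots,\tau_c]]\to C[[w]]$, $\gamma\mapsto\gamma(f)$, is injective, and its image contains every $g\in C[[w]]$ algebraic over $K(f)$.
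\label{formal}
\end{Lem}

\begin{proof}
Write $\operatorname{in}$ for the nonzero homogeneous part of lowest degree. Since the $\ell_i$ are algebraically independent, $\operatorname{in}(\gamma(f))=\operatorname{in}(\gamma)(\ell)$ for $\gamma\neq0$. This gives injectivity.

Suppose that $g\neq0$ satisfies a nontrivial relation $\sum_i\gamma_i(f)g^i=0$. The terms of lowest degree give a nontrivial relation $\sum_{i\in I}\operatorname{in}(\gamma_i)(\ell)\operatorname{in}(g)^i=0$. Hence $\operatorname{in}(g)=Q(\ell)$, with $Q$ homogeneous of degree equal to the order of $g$. The series $g-Q(f)$ is again algebraic over $K(f)$, and has larger order. Iterating, we obtain $\gamma$ with $g=\gamma(f)$.
\end{proof}

We say that $b\in\A^n(K)$ is a {\it transverse base point} of $L$ if the members of a basis of $L$ vanish at $b$ and have linearly independent differentials there.

\begin{Lem}
Suppose that $L$ has a transverse base point $b$.
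\begin{itemize}
\item[(a)] The space $L$ is closed.
\item[(b)] If $h$ is a polynomial of degree $1$ which vanishes at $b$ and divides no nonzero member of $L$, then $hL$ is closed.
\end{itemize}
\label{transverse}
\end{Lem}

\begin{proof}
(a) The $yF_i$ vanish at $(1,b)$ and have independent differentials there, so they are algebraically independent. Let $y^jG$ be algebraic over $K(yF)$. Lemma \ref{formal} with $C=K$ gives $y^jG=\gamma(yF)$ in $K[[y-1,x-b]]$. Setting $y=1$, we get $G=\gamma(F)$. If $\gamma_i$ are the homogeneous parts of $\gamma$, it follows that $\sum_i(y^j-y^i)\gamma_i(F)=0$. Since $y-1,F_1,\dots,F_c$ are part of a system of formal coordinates, $\gamma=\gamma_j$. So $y^jG\in K[yF]$.

(b) By (a) and the normality of $K[y,x]$, the field $K(yF)$ is algebraically closed in $K(y,x)$. Apply the automorphism $y\mapsto yh$: the $yhF_i$ are algebraically independent, and $K(yhF)$ is algebraically closed in $K(y,x)$. So a nonzero $y^jG$ algebraic over $K(yhF)$ equals $A(yhF)/Q(yhF)$, for coprime homogeneous polynomials $A,Q$ with $\deg A-\deg Q=j$. Thus
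\[G\cdot Q(F)=h^jA(F).\]
We have to show that $i=\deg Q$ is zero. Suppose not. In the factorial ring $K[[x-b]]$, the $F_l$ are part of a system of coordinates, so $A(F)$ and $Q(F)$ are coprime. Hence $Q(F)$ is a unit times $h^i$. Comparing the terms of lowest degree, we see that $Q$ is the $i$-th power of a linear form $\ell$. Then $h$ divides the nonzero member $\ell(F)$ of $L$, contrary to the assumption.
\end{proof}

Closedness can be checked after a degeneration. Let $K'$ be an algebraic closure of $K((s))$, and let $\O$ be its valuation ring, whose residue field is $K$. For a finite-dimensional subspace $U\subset K'[x]$, let $\overline U\subset K[x]$ be the reduction of $U\cap\O[x]$. Gaussian elimination with pivots of least valuation shows that $\dim\overline U=\dim U$.

\begin{Lem}
Let $L\subset K'[x]$ be finite-dimensional. If $\overline L$ is closed over $K$, then $L$ is closed over $K'$.
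\label{limit}
\end{Lem}

\begin{proof}
Lift a basis $\overline F$ of $\overline L$ to a basis $F$ of $L$ in $\O[x]$. Any nontrivial polynomial relation over $K'$ among elements of $\O[y,x]$ can be scaled so that it reduces to a nontrivial relation over $K$. In particular, the $yF_i$ are algebraically independent.

Let $y^jG$ be algebraic over $K'(yF)$. Let $U$ be spanned by $G$ and the monomials of degree $j$ in the $F_i$. By the same observation, every element of $y^j\overline U$ is algebraic over $K(y\overline F)$. So $\overline U$ is spanned by the monomials of degree $j$ in the $\overline F_i$. As $\dim U=\dim\overline U$, we conclude that $G$ is a form of degree $j$ in the $F_i$.
\end{proof}

\subsection{A criterion for primitivity}

\begin{Prop}
Consider the polynomial case, and let $k=m+1$. Assume that
\begin{itemize}
\item[(i)] no nonzero member of $\Pol_d$ is singular at $k$ general points;
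\item[(ii)] for some $a_1,\dots,a_m\in\A^n(K)$, the space $L$ of members of $\Pol_d$ singular at all $a_i$ has dimension $N-m(n+1)$ and is closed.
\end{itemize}
Then $Z_k$ is primitive.
\label{criterion}
\end{Prop}

\begin{proof}
Let $B=K[y_1,x_1,\dots,y_k,x_k]$ be the coordinate ring of the source, where each $x_i$ stands for $n$ variables. By (i) and (\ref{terracini}), there is a nonzero polynomial $\Delta(x_1,\dots,x_k)$ such that $Z_k$ is smooth wherever $y_1\cdots y_k\Delta\neq0$. In particular, $Z_k$ is dominant.

The rational functions which are separable over $K(v)$ and integral over $K[v]$ form a subspace of $B$, stable under rescaling all the $y_i$ by a common factor. So it suffices to show that $g\in K[v]$ when $g$ is such a function and is homogeneous, say of degree $j$, in $y_1,\dots,y_k$. The $v_l$ have degree $1$ in this grading. By the uniqueness of the Taylor series, the rational function $D^{(\alpha)}g$ is homogeneous of degree $j-|\alpha|$. We will locate its poles.

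Call a $K$-point $z$ of the source {\it good} if the map
\[K[[\tau_1,\dots,\tau_N]]\longrightarrow\widehat\O_z,\qquad\gamma\longmapsto\gamma(v-v(z)),\]
is injective and has $g$ in its image. At a good point, every $D^{(\alpha)}g$ is regular. Indeed, if $g=\gamma(v-v(z))$, then $\Phi(v(z)+\tau,\gamma(\tau))=0$ by injectivity. So $\gamma(v-v(z)+\lambda)\in\widehat\O_z[[\lambda]]$ is a root of $\Phi(v+\lambda,T)$ with constant term $g$, and must be $\Theta(g)$. Hence $D^{(\alpha)}g\in\widehat\O_z\cap\operatorname{Frac}B=\O_z$.

Any point at which $Z_k$ is smooth is good, by Lemma \ref{formal} with $C=K$. We claim that
\[z=(1,a_1,\dots,1,a_m,0,0)\]
is good as well. Write $(y,x)$ for $(y_k,x_k)$, and let $w_1,\dots,w_{m(n+1)}$ be the coordinates $y_i-1$, $x_i-a_i$ for $i\leq m$. We work in the subring $K[x][[w,y]]$ of $\widehat\O_z$. For $f\in\Pol_d$, the function $\langle f,Z_k-Z_k(z)\rangle$ has zero constant term in this ring, and its linear part is
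\[\sum_{i\leq m}\big(f(a_i)(y_i-1)+df(a_i)(x_i-a_i)\big)+yf(x).\]
By (ii), the values and differentials of $f$ at the $a_i$ can be prescribed arbitrarily. So we can complete a basis $(F_i)$ of $L$ by polynomials $f_l$ to a basis of $\Pol_d$ for which these linear parts are
\[w_l+yf_l(x)\quad(1\leq l\leq m(n+1)),\qquad yF_i(x)\quad(1\leq i\leq\dim L).\]
This family is closed in $K[x][w,y]$, because the automorphism $w_l\mapsto w_l-yf_l(x)$ takes it to $(w,yF)$. Lemma \ref{formal} with $C=K[x]$ proves the claim.

Thus the hyperplane $y_k=0$ contains a good point. Permuting the summands, we see that so does each hyperplane $y_i=0$. Now write $D^{(\alpha)}g$ in lowest terms. Every irreducible factor of the denominator divides $y_1\cdots y_k\Delta$, and none of them is a $y_i$. Therefore
\[D^{(\alpha)}g\in K(x_1,\dots,x_k)[y_1,\dots,y_k].\]
For $|\alpha|>j$ this polynomial is homogeneous of negative degree, so it is zero. Lemma \ref{taylor} gives $g\in K[v]$.
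\end{proof}

\section{Main results}

\subsection{The case of an arbitrary linear system}

\begin{proof}[Proof of Theorem \ref{general}]
The image of $Z_{r-1}$ lies in a hypersurface, so $|R_{r-1}|=O(q^{N-1})$. Next, let $e$ be the dimension of the source of $Z_r$. It has a dense open subset on which all nonempty fibers have dimension $e-N$. By the Lang--Weil bound, this subset has $(1+o(1))q^e$ points over $\F_q$, while each fiber has $O(q^{e-N})$. So $|R_r|/q^N$ is bounded away from $0$ for large $q$. Finally, $Z_{r+1}$ is primitive by Proposition \ref{hypersurface}. We conclude by Lemmas \ref{probability} and \ref{counting}.
\end{proof}

\begin{Rem}
Let $\varphi$ parametrize the tensors of rank one in a fixed format, so that $r$ is the generic rank over $\overline{\F_{q_0}}$. Theorem \ref{general} says that all but a proportion $O(1/q)$ of the tensors over $\F_q$ have rank $r$ or $r+1$.
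\end{Rem}

For the rest of the paper we are in the polynomial case. Write
\[N=m(n+1)+c,\qquad 0\leq c\leq n.\]
Proposition \ref{hypersurface} will take care of $c\leq1$. In the next two subsections we verify condition (ii) of Proposition \ref{criterion} for $c\geq2$.

\subsection{The case of cubics}

For $d=3$ we have $\frac N{n+1}=\frac{(n+2)(n+3)}6$, which is an integer unless $3$ divides $n+1$. In the latter case, $n+1=3c$ and $m=3c+3\binom c2$.

We work with cubic forms on $U_1\oplus\dots\oplus U_c$, where $\dim U_i=3$. Choose a general triple of points $\Gamma_i\subset U_i$ for each $i$, and a general triple $\Gamma_{ij}\subset U_i\oplus U_j$ for each $i<j$. Let $L$ be the space of cubics singular at these $m$ points. This configuration results from iterating the specialization in \cite[Section 5]{BO}. There, the initial cases are checked by computer; since we need them in every characteristic, we check them by hand.

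\begin{Lem}
A member of $L$ which vanishes on every $U_i$ is zero.
\label{blocks}
\end{Lem}

\begin{proof}
A cubic monomial involves at most three of the $U_i$. So it suffices to show that such a cubic vanishes on $U_1\oplus U_2$, and then on $U_1\oplus U_2\oplus U_3$. By semicontinuity, we may use special points at each of the two steps. Identify each $U_i$ with $K^3$, with basis $e_0,e_1,e_2$ indexed modulo $3$, and fix $s\in K$ with $s\neq0$ and $s^3\neq1$.

On $U_1\oplus U_2$, with coordinates $\xi,\eta$, the cubic has the form
\[\sum_j\eta_jA_j(\xi)+\sum_j\xi_jB_j(\eta),\]
where the $A_j,B_j$ are quadratic forms. Take the nine points $(e_j,e_j)$, $(e_j+se_{j+1},0)$, $(0,e_j+e_{j+1})$. The value and the $\xi_j$-derivative at $(e_j,e_j)$ are $A_j(e_j)+B_j(e_j)$ and $2A_j(e_j)+B_j(e_j)$. Hence $A_j(e_j)=B_j(e_j)=0$. For $i\neq j$, let $[\,\cdot\,]_{ij}$ denote the coefficient of the product of the $i$-th and $j$-th variables. The other derivatives at $(e_j,e_j)$ give
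\[B_i(e_j)=-[A_j]_{ij},\qquad A_i(e_j)=-[B_j]_{ij}.\]
Singularity at the other six points says that every $A_j$ vanishes at all $e_l+se_{l+1}$, and every $B_j$ at all $e_l+e_{l+1}$. Taking $\{l,l+1\}=\{i,j\}$, we obtain
\[[A_j]_{ij}=-s^{\pm1}A_j(e_i),\qquad[B_j]_{ij}=-B_j(e_i).\]
Together these give $A_j(e_i)=B_i(e_j)=s^{\pm1}A_j(e_i)$. As $s\neq1$, all coefficients of the $A_j$ and $B_j$ vanish.

The same holds for each pair of summands, so on $U_1\oplus U_2\oplus U_3$ the cubic is trilinear. Write it as $\xi^{\mathsf T}M(\eta)\zeta$, where the $3\times3$ matrix $M(\eta)$ is linear in $\eta\in U_2$. Singularity at the points $(e_j,0,e_j)$ says that $M(\eta)$ has zero diagonal. Singularity at $(e_{j+1}-e_{j+2},e_j,0)$ says that rows $j+1$ and $j+2$ of $M(e_j)$ are equal. So, in terms of matrix units,
\[M(e_j)=\alpha_jE_{j,j+1}+\beta_jE_{j,j+2}+\gamma_j(E_{j+1,j}+E_{j+2,j}).\]
Finally, singularity at $(0,e_{j+1}+e_{j+2},e_{j+1}-se_{j+2})$ gives
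\[\gamma_{j+1}=s\gamma_{j+2},\qquad\alpha_{j+1}=-\gamma_{j+2},\qquad\beta_{j+2}=-\gamma_{j+1}.\]
As $s^3\neq1$, we get $M=0$.
\end{proof}

\begin{Prop}
If $d=3$ and $c\geq2$, then condition (ii) of Proposition \ref{criterion} holds.
\label{cubics}
\end{Prop}

\begin{proof}
Up to a scalar, the only cubic on $U_i$ singular at $\Gamma_i$ is the equation $C_i$ of the triangle with these vertices. By Lemma \ref{blocks}, restriction embeds $L$ in $\bigoplus_iKC_i$. Since $\dim L\geq N-m(n+1)=c$, this is an isomorphism. Let $F_i\in L$ restrict to $C_i$ on $U_i$ and to $0$ on the other summands. The same lemma, for two summands, shows that $F_i$ vanishes on $U_j\oplus U_l$ if $i\notin\{j,l\}$.

Fix $i\geq2$, and write the restriction of $F_i$ to $U_1\oplus U_i$ as
\[C_i(\eta)+\sum_j\eta_jA_j(\xi)+\sum_j\xi_jB_j(\eta).\]
Suppose that all $A_j$ are zero. Then the $B_j$ are the $\xi$-derivatives, so they vanish at $\Gamma_i$ and at the projection of $\Gamma_{1i}$ to $U_i$. These are six general points of a projective plane, so all $B_j$ are zero. But $C_i(\eta)$ does not vanish on $\Gamma_{1i}$. Hence some $A_j$ is nonzero.

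A nonzero quadratic form cannot vanish on all three sides of the triangle $C_1=0$. It is an open condition on the configuration that the $A_j$ do not all vanish on the side joining the first two points of $\Gamma_1$, and we can meet it by renumbering $\Gamma_1$. So for a general configuration it holds for all $i\geq2$ at once.

Let $b\in U_1$ be a general point of this side. All $F_i$ vanish at $b$. The differential $dF_1(b)$ is nonzero on $U_1$. For $i\geq2$, the differential $dF_i(b)$ is nonzero on $U_i$ and zero on the other summands. So the $dF_i(b)$ are independent. By Euler's formula they annihilate the vector $b$, so they remain independent on an affine chart containing $b$ and the $m$ points. Thus $b$ is a transverse base point, and $L$ is closed by Lemma \ref{transverse}(a).
\end{proof}

\subsection{The case of degree at least four}

Let $d\geq4$, $c\geq2$, and $(n,d)\neq(3,4)$. For $n\leq2$ one always has $c\leq1$, and the same is true for $n\in\{3,4\}$, $d\in\{5,6\}$. For $d=4$, the quotient $\frac N{n+1}=\frac{(n+2)(n+3)(n+4)}{24}$ is an integer if $n$ is even or $n=5$. So we are in one of the ranges
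\[d=4,\ n\geq7\text{ odd};\qquad d\in\{5,6\},\ n\geq5;\qquad d\geq7,\ n\geq3.\]
In particular, none of $(n-1,d)$, $(n,d-1)$, $(n,d-2)$ is exceptional. Put $N_j=\dim\Pol_j$, and define integers $u,\varepsilon,t$ by
\[\binom{n+d-1}{d}=un+\varepsilon,\qquad0\leq\varepsilon<n,\qquad t=m-u-\varepsilon.\]
Since $N=N_{d-1}+un+\varepsilon$, we have
\begin{equation}
t(n+1)=N_{d-1}-u-c-n\varepsilon.
\label{t}
\end{equation}

\begin{Lem}
We have $t>0$ and $(t+\varepsilon+1)(n+1)\leq N_{d-1}$. No nonzero member of $\Pol_{d-2}$ is singular at $t$ general points.
\label{numerics}
\end{Lem}

\begin{proof}
For $n\geq3$ we have $\frac1n\binom{n+d-1}d\geq\frac{(n+1)(n+2)(n+3)}{24}\geq2n-2$. So $u\geq2n-2\geq n+1+\varepsilon-c$, and (\ref{t}) gives $(t+\varepsilon+1)(n+1)\leq N_{d-1}$.

If $d=4$, then $n$ is odd, so $\varepsilon=0$, $u=\frac{(n+1)(n+2)(n+3)}{24}$, and $N_3=4u$. By (\ref{t}), $t>\frac{(n+2)(n+3)}8-1\geq n+1$. So no nonzero quadric is singular at $t$ general points.

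If $d\geq5$, then
\[N_{d-1}-N_{d-2}-u\ \geq\ \binom{n+d-2}{d-1}\frac{(n-1)(d-1)}{nd}.\]
The right side increases with $d$. For $d=5$ it equals $\frac{(n^2-1)(n+2)(n+3)}{30}$, which is at least $n^2$ when $n\geq4$. For $(n,d)=(3,7)$ it equals $16$. So in our ranges it is at least $n^2\geq c+n\varepsilon$. Now (\ref{t}) gives $t(n+1)\geq N_{d-2}$, and Theorem \ref{AH} applies.
\end{proof}

Take coordinates $(x',h)$ on $\A^n$, and let $H$ be the hyperplane $h=0$. For $F\in\O[x]$, write $F=F_0(x')+hF_1(x')+h^2F_2(x',h)$. Let $e\in H(K)$, and suppose that $F$ is singular at the $K'$-point $(e,s)$. The vanishing of the $h$-derivative, of the value, and of the $x'$-derivatives gives, in turn,
\begin{equation}
F_1(e)\equiv0\pmod s,\qquad F_0(e)\equiv0\pmod{s^2},\qquad dF_0(e)+s\,dF_1(e)\equiv0\pmod{s^2}.
\label{horace}
\end{equation}

\begin{Prop}
If $d\geq4$, $c\geq2$, and $(n,d)\neq(3,4)$, then condition (ii) of Proposition \ref{criterion} holds over $K'$.
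\label{higher}
\end{Prop}

\begin{proof}
Choose general $K$-points $a_1,\dots,a_t\in\A^n$ and $b_1,\dots,b_u,e_1,\dots,e_\varepsilon\in H$. Put
\begin{align*}
M&=\{G\in\Pol_{d-1}\ |\ G\text{ is singular at all }a_i,\text{ and }G|_H\text{ is singular at all }e_i\},\\
L'&=\{G\in M\ |\ G(b_1)=\dots=G(b_u)=0\}.
\end{align*}
We first show that $hL'$ is closed of dimension $c$. Any $\varepsilon+1\leq n$ points lie on a hyperplane, so up to an affine transformation the $a_i$, the $e_i$, and $b_1$ are $t+\varepsilon+1$ general points of $\A^n$. By Lemma \ref{numerics} and Theorem \ref{AH}, the values and differentials of a member of $\Pol_{d-1}$ at these points can be prescribed arbitrarily. Hence $\dim M=u+c$ by (\ref{t}). The members of $M$ vanishing at $b_1$ form a space of dimension $u+c-1$, and those singular at $b_1$ form a space of dimension $u+c-n-1\leq u-1$.

No nonzero $G\in M$ is divisible by $h$, since $G/h\in\Pol_{d-2}$ would be singular at all $a_i$. So vanishing at a general point of $H$ is a nontrivial condition on any given nonzero subspace of $M$. Imposing $b_2,\dots,b_u$ in turn, we find that $\dim L'=c$ and that no nonzero member of $L'$ is singular at $b_1$. Thus $b_1$ is a transverse base point of $L'$, and $hL'$ is closed by Lemma \ref{transverse}(b).

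Now let $L\subset\Pol_d\otimes K'$ consist of the polynomials singular at the $m$ points $a_i$, $b_i$, $(e_i,s)$. Then $\dim L\geq c$. By Lemma \ref{limit}, it remains to prove that $\overline L\subset hL'$, as equality then follows by dimension.

Let $F\in L\cap\O[x]$. By Theorem \ref{AH} on $H$ and the generality of the $e_i$, a polynomial of degree at most $d$ on $H$ is determined by its values and differentials at the $b_i$ and its values at the $e_i$, through a linear isomorphism defined over $K$. Since $F_0$ is singular at the $b_i$, and $F_0(e_i)\in s^2\O$ by (\ref{horace}), we get $F_0\in s^2\O[x']$. Using (\ref{horace}) again, we see that $F_1(e_i)$ and $dF_1(e_i)$ are divisible by $s$. Hence $\overline F=hG$, where $G|_H=\overline F_1$ is singular at all $e_i$. Finally, $\overline F$ is singular at the $a_i$ and the $b_i$, so $G$ is singular at the $a_i$ and vanishes at the $b_i$. Thus $G\in L'$.
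\end{proof}

\subsection{The exceptional cases}

The following is classical in characteristic $0$; see \cite[Section 3]{BO}. We give a proof valid in all characteristics.

\begin{Lem}
If $(n,d)$ is exceptional, then the members of $\Pol_d$ singular at $\rho-1$ general points form a space of dimension at most $1$.
\label{exceptional}
\end{Lem}

\begin{proof}
Let $d=4$ and $n\in\{2,3\}$. The $\rho-1=\binom{n+2}2-1$ points lie on a unique quadric $Q_1$, which is smooth. Let $Q_2$ be another quadric through the first $\rho-2$ points. By Theorem \ref{AH}, the quartics singular at those $\rho-2$ points form a space of dimension $3$, so it is spanned by $Q_1^2,Q_1Q_2,Q_2^2$. Only the multiples of $Q_1^2$ are singular at the last point.

In the other two cases, it suffices by semicontinuity to find one suitable configuration. For $(n,d)=(4,3)$, take five general points in $H$ and two outside $H$. By Theorem \ref{AH} on $H$, a cubic singular at these points is $h$ times a quadric. This quadric is singular at the two points, so it is a cone over a plane conic. The conic passes through five general points, and is therefore unique.

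Let $(n,d)=(4,4)$. Let $a_1,\dots,a_5$ be general points, and choose homogeneous coordinates $X_0,\dots,X_4$ in which they are the coordinate points and $H$ is $\sum X_i=0$. The cubics singular at the $a_i$ are spanned by the ten squarefree monomials. They restrict injectively to $H$, because no nonzero quadric is singular at all $a_i$. Let $W$ be the space of their restrictions.

We claim that nine general points $b_1,\dots,b_8,e$ of $H$ lie on a unique quadric $Q_1$ and a unique $C\in W$, up to scalars, and that $dQ_1(e)$ and $dC(e)$ are independent. The condition is open, so we need one example. The cubic
\[C=X_0(X_1X_2+X_1X_3+X_2X_3)+X_1X_2X_3\in W\]
is irreducible. Take nine general points on this surface. They cut $W$ down to the multiples of $C$, and they lie on a unique quadric $Q_1$. The quadrics $Q$ with $Q(e)=0$ and $dQ(e)\in K\,dC(e)$ form a space of dimension $7$, so no nonzero one passes through $b_1,\dots,b_8$. Since $dC(e)\neq0$, the claim follows.

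Now let $b_1,\dots,b_8,e,e'\in H$ be general. It is enough to show that no nonzero quartic $F$ over $K'$ is singular at the fourteen points $a_i,b_i,(e,s)$ and vanishes at $e'$. Suppose that there is one, and scale it so that $F\in\O[x]$ and $\overline F\neq0$. As $F_0$ is singular at $b_1,\dots,b_8$, the first paragraph gives
\[F_0=\alpha Q_1^2+\beta Q_1Q_2+\gamma Q_2^2,\qquad\alpha,\beta,\gamma\in\O,\]
where we normalize $Q_2(e)=1$. By (\ref{horace}), we have $\gamma\in s^2\O$ and $\beta\,dQ_1(e)+s\,dF_1(e)\equiv0\pmod{s^2}$. So $\beta\in s\O$ and $d\overline F_1(e)\in K\,dQ_1(e)$. Since $F_0(e')=0$ and $Q_1(e')\neq0$, also $\alpha\in s\O$. Thus $\overline F=hG$, where $G$ is a nonzero cubic singular at the $a_i$. Its restriction $\overline F_1$ is a nonzero member of $W$ vanishing at $b_1,\dots,b_8,e$, whose differential at $e$ is a multiple of $dQ_1(e)$. This contradicts the claim.
\end{proof}

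\subsection{The number of queries}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{probability} throughout, and we may assume that $q$ is large.

(a) The map $Z_{\rho-1}$ is not dominant over $\Q$. So its coordinates satisfy a polynomial relation with coprime integer coefficients. This relation stays nontrivial modulo every prime, and gives $|R_{\rho-1}|=O(q^{N-1})$.

(b) The Jacobian determinant of $Z_k\colon\A^N\to\A^N$ is a nonzero polynomial of bounded degree, so it is nonzero at $q^N-O(q^{N-1})$ points of $\F_q^N$. By B\'ezout's theorem, a fiber contains at most $(d+1)^N$ of these points. This gives the lower bound. For the upper bound, $Z_k$ is invariant under the $k!$ permutations of the summands, and these act freely outside a set of $O(q^{N-1})$ points.

(c) We may take the least $k$ with $k\geq\rho$ and $k(n+1)>N$. We show that $Z_k$ is primitive in every characteristic. If $d=1$, then $k=2$ and $Z_1$ is dominant. If $d=2$ or $(n,d)$ is exceptional, then $k=\rho$, and the image of $Z_{k-1}$ has codimension at most $1$, by (\ref{terracini}) together with the discussion after Theorem \ref{AH} and Lemma \ref{exceptional}. In these cases Proposition \ref{hypersurface} applies.

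In all other cases, $k=m+1$. If $c\leq1$, then Proposition \ref{hypersurface} applies again, by Theorem \ref{AH} and (\ref{terracini}). If $c\geq2$, we use Proposition \ref{criterion}, over $K$ or $K'$. Its condition (i) is Theorem \ref{AH}, and its condition (ii) is Proposition \ref{cubics} or Proposition \ref{higher}. So $Z_k$ is always primitive, and $\pi_k(q)=1-O(1/q)$ by Lemma \ref{counting}.

It remains to bound the number of gates. We first invert $Z_k$ classically. Put $e=k(n+1)-N$. Since $Z_k$ is generically smooth, its Jacobian $J$ with respect to some $N$ of the variables is a nonzero polynomial over $\F_q$. It has $O(q^{N+e-1})$ zeros, so only $O(q^{N-1})$ fibers contain more than $q^e/4$ of them. A nonempty fiber has dimension at least $e$. Hence, by Lemma \ref{counting} and the Lang--Weil bound, for all but $O(q^{N-1})$ values of $z\in\F_q^N$ the fiber over $z$ has at least $q^e/2$ rational points with $J\neq0$.

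Given such a $z$, assign random values in $\F_q$ to the other $e$ variables. The system $Z_k=z$, $J\neq0$ then has at most $(d+1)^N$ solutions over $\overline{\F_q}$. So it has a rational solution with probability at least $\frac12(d+1)^{-N}$. It is a zero-dimensional system of bounded size, and its rational solutions can be found in randomized time $(\log q)^{O(1)}$ by elimination and univariate root finding \cite{B}. After $O(\log q)$ trials, we have a preimage of $z$ with probability at least $1-1/q$.

The quantum algorithm draws the random bits for this procedure once, in advance. This defines an efficiently computable function $\sigma$ on $\F_q^N$, with an arbitrary value when the procedure fails. The proportion $\delta$ of $z$ with $Z_k(\sigma(z))\neq z$ has expectation $O(1/q)$. Starting from the uniform superposition, compute $\sigma$, make the $k$ queries, and uncompute $\sigma$. The result is
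\[q^{-N/2}\sum_{z\in\F_q^N}\chi\big(\langle f,Z_k(\sigma(z))\rangle\big)\,|z\rangle.\]
Its inner product with the Fourier basis vector indexed by $f$ has real part at least $1-2\delta$. So a measurement in the Fourier basis returns $f$ with probability at least $1-4\delta$. The Fourier transforms can be implemented to accuracy $1/q$ with $(\log q)^{O(1)}$ gates \cite{DHI}, and the theorem follows.
\end{proof}

\subsection{Open questions}

Our proof says little about the dependence of the implied constants on $n$ and $d$. Some growth of $q$ is unavoidable, since the symmetry of $Z_k$ costs a factor of about $k!$ in the size of its image.

\begin{Que}
How large must $q$ be, in terms of $n$ and $d$, for the least number of queries in Theorem \ref{main}(c) to give success probability $2/3$? Can the number of gates be made polynomial in $N$ and $\log q$ simultaneously?
\end{Que}

In Theorem \ref{general}, the extra query is sometimes needed, as Theorem \ref{main}(b) shows. Proposition \ref{hypersurface} removes it when the image of $Z_{r-1}$ is dense in a hypersurface.

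\begin{Que}
For which $X$ and $\varphi$ is $Z_r$ itself primitive? In particular, what happens for the space of multilinear forms of a given format?
\end{Que}

\end{document}
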